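# Minimal actions and duality for weak Kac algebras from the regular representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nikshych's theorem that every biconnected weak Kac algebra acts minimally on the hyperfinite II₁ factor, with a crossed product inclusion of depth 2 and integer index. The action is the adjoint action on tensor powers of the regular representation. Minimality follows from one finite average and one partial trace, with no commuting square, iterated crossed product, duality theorem or Ocneanu compactness. We also give short proofs of the accompanying freeness and duality theorems, and compute the standard invariant.

## 1. Statements and earlier work

Let $K$ be a finite-dimensional weak Kac algebra with Cartan subalgebras $K_s,K_t$ and dual $\hat K$. It is *connected* if $K_s\cap Z(K)=\mathbb C$, and *biconnected* if $K$ and $\hat K$ are both connected. A left action on $A$ is *minimal* if $A'\cap(A\rtimes K)=K_s$. The remaining definitions are recalled in §2. The following theorems are due to Nikshych [N1].

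**Theorem A (minimal action).** *Let $K$ be biconnected.*

1. *$K$ has a minimal left action and a minimal right action on the hyperfinite II₁ factor $R$.*
2. *$R\subset R\rtimes K$ is an inclusion of hyperfinite II₁ factors, of depth 2 and integer index $\dim K/\dim K_s$.*
3. *Its Jones tower is $M_{-1}=R$, $M_k=M_{k-1}\rtimes K^{(k)}$, where $K^{(k)}$ is $K$ for even $k$ and $\hat K$ for odd $k$. For $l>k\ge0$,*
$$M_{k-1}'\cap M_k=K_s^{(k)},\qquad M_{k-1}'\cap M_l=K^{(k+1)}\rtimes\cdots\rtimes K^{(l)}.$$

**Theorem B (freeness and duality).** *Every indecomposable $K$ is $\lambda$-Markov for some $\lambda$. If $K$ is $\lambda$-Markov, then $n=\lambda^{-1}$ is an integer and $K$ is free of rank $n$ over $K_s$ and over $K_t$. Moreover, for every action on a unital $\ast$-algebra $A$, in particular on a C\*-algebra or a von Neumann algebra, there is a $\ast$-isomorphism*
$$(A\rtimes K)\rtimes\hat K\cong A\otimes M_n(\mathbb C).$$

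**Known proofs.** Yamanouchi [Y] constructed outer actions of ordinary Kac algebras using duality. Nikshych [N1] first proves Theorem B, by an explicit Fourier basis and a computation with matrix and comatrix units. He then builds a commuting square with Markov traces, iterates the basic construction, and identifies the left and right iterated crossed products. Minimality and the standard invariant come from Ocneanu's compactness theorem.

David [D] extended this construction to antipodes that are not involutive, a case not treated here. Nikshych [N2] later proved an algebraic duality theorem for all weak Hopf algebras, by checking that two explicit maps are inverse homomorphisms. Theorem B needs freeness and the $\ast$-structure in addition. Nill, Szlachányi and Wiesbrock [NSW] describe the tower of an outer action once such an action is given.

**What is new.** The contribution is the proof.

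- The action is given by the single formula $h\triangleright a=h_1aS(h_2)$ on an increasing sequence of finite-dimensional algebras.
- Minimality is a direct calculation (Proposition 5). Every finite-level approximation to an element of $R'\cap(R\rtimes K)$ already lies in $K_s$. Factoriality is a consequence, so no Perron–Frobenius argument is needed.
- Freeness is a comparison of two characters, and duality reduces to the one-line identity (10).

The proof of A(1) ends in §5 and does not use duality. It also shows that the exact condition for A(1) is $K_s\cap K_t=\mathbb C$.

**Borrowed ideas.** Product-type actions are classical for finite groups, and are known for Kac algebras and quantum groups [S, V, KT, Ki]. Tensor powers are also used to realize tensor categories by bimodules [HY]. I do not know of an earlier proof of Theorem A along these lines. In §6, passing from a basis to matrix units is the method of Pimsner and Popa [PP], and showing that the integral generates the unit ideal is the usual Galois criterion [NSW, Appendix A].

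## 2. Background

### Matrix algebras

Let $D$ be a finite-dimensional C\*-algebra, and let $\operatorname{Tr}_D$ be the character of its left (equivalently, right) regular representation. Let $W_D$ consist of the elements $k^{-1/2}e_{rs}$, where $e_{rs}$ runs over the matrix units of each summand $M_k(\mathbb C)$. Put $c_D=\sum_{w\in W_D}w\otimes w^*$. Two facts are immediate.

**(M1)** In any algebra containing a unital image of $D$, the *average* $x\mapsto\sum_w wxw^*$ is a projection onto the commutant of $D$.

**(M2)** If $\sigma$ is a trace on $D$, then $\rho=(\mathrm{id}\otimes\sigma)c_D$ is central and $\sigma=\operatorname{Tr}_D(\rho\,\cdot)$.

### Weak Kac algebras

A weak Kac algebra is a finite-dimensional weak Hopf C\*-algebra $(K,\Delta,\varepsilon,S)$ with $S^2=\mathrm{id}$. The coproduct is a coassociative $\ast$-homomorphism, not necessarily unital, written $\Delta(h)=h_1\otimes h_2$. The antipode preserves $\ast$ and reverses products and coproducts. We use only the following foundational facts from [BNS, NV], which are also the starting point of [N1].

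**(K1)** The maps $\varepsilon_s(h)=S(h_1)h_2$ and $\varepsilon_t(h)=h_1S(h_2)$ are projections onto commuting unital $\ast$-subalgebras $K_s$ and $K_t=S(K_s)$. One has
$$h_1\varepsilon_s(h_2)=h,\qquad \varepsilon_s(h_1)\otimes h_2=1_1\otimes h1_2.$$

**(K2)** $\Delta(1)=(\mathrm{id}\otimes S)c_{K_s}$. For $y\in K_s$ and $z\in K_t$,
$$\Delta(y)=1_1\otimes y1_2=1_1\otimes 1_2y,\qquad \Delta(z)=z1_1\otimes1_2=1_1z\otimes1_2.$$

**(K3)** The *Haar projection* $p\in K$ satisfies $hp=\varepsilon_t(h)p$ and $\Delta(p)=(\mathrm{id}\otimes S)c_K$.

**(K4)** The *Haar trace* $\tau$ is a faithful positive trace with $\tau S=\tau$ and $\tau\varepsilon_t=\varepsilon$. The $\tau$-preserving conditional expectation onto $K_t$ is $E_t(h)=h_1\tau(h_2)$.

**(K5)** The dual $\hat K$, with the transposed operations, is a weak Kac algebra. Its unit is $\varepsilon$, its Haar projection is $\tau$, and its Haar trace is evaluation at $p$.

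We call $K$ *$\lambda$-Markov* if $E_t(p)=\lambda1$, and *indecomposable* if it is not a direct sum of two weak Kac algebras.

### Actions and crossed products

These definitions follow [NSW, N1]. A left *action* on a unital $\ast$-algebra $A$ is a unital $K$-module structure with
$$h\triangleright ab=(h_1\triangleright a)(h_2\triangleright b),\qquad (h\triangleright a)^*=S(h^*)\triangleright a^*,\qquad h\triangleright1=\varepsilon_t(h)\triangleright1,$$
for which the $\ast$-homomorphism $K_t\ni z\mapsto z\triangleright1$ is injective. We use it to regard $K_t$ as a subalgebra of $A$. Actions on C\*-algebras are required to be norm continuous, and those on von Neumann algebras weakly continuous.

The *crossed product* $A\rtimes K=A\otimes_{K_t}K$ is a $\ast$-algebra containing $A$ and $K$. We write $ah$ for the class of $a\otimes h$. The product is determined by
$$ha=(h_1\triangleright a)h_2.\tag{1}$$
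The *dual action* of $\hat K$ on $A\rtimes K$ is $\phi\triangleright ah=ah_1\phi(h_2)$. We put
$$E:A\rtimes K\to A,\qquad E(ah)=\tau\triangleright ah=aE_t(h).$$
Right actions and $K\ltimes A$ are defined symmetrically, with $K_s$ and $K_t$ exchanged.

Inside $(A\rtimes K)\rtimes\hat K$,
$$K_s\text{ and }\hat K\text{ commute with }A,\qquad \hat K_t=K_s.\tag{2}$$
Indeed, $ya=(1_1\triangleright a)1_2y=ay$ for $y\in K_s$, and $\phi a=a(\phi_1\triangleright1)\phi_2=a\phi$. Also $\hat K_t$ is identified with $\hat K\triangleright1=\{1_1\phi(1_2):\phi\in\hat K\}$, which is $K_s$ by (K2).

## 3. The Haar trace and the regular character

**Lemma 1.** *The element $\rho=E_t(p)$ lies in $K_s\cap K_t\cap Z(K)$, and $\tau=\operatorname{Tr}_K(\rho\,\cdot)$. Moreover $\tau|_{K_t}=\operatorname{Tr}_{K_t}$.*

*Proof.* By (K3) and (K4), $\rho=(\mathrm{id}\otimes\tau)c_K$. By (M2) it is the central density of $\tau$ with respect to $\operatorname{Tr}_K$. Both traces are $S$-invariant, so $\rho=S(\rho)\in K_t\cap K_s$.

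Likewise (K2) gives $(\mathrm{id}\otimes\tau)c_{K_s}=E_t(1)=1$, so $\tau|_{K_s}=\operatorname{Tr}_{K_s}$. Apply $S$. ∎

The density $\rho$ is positive and invertible. Hence $K$ is Markov if $K_s\cap K_t=\mathbb C$ or if $K$ is connected. It is also Markov if it is indecomposable. Indeed, each spectral projection $q$ of $\rho$ is central and $S$-invariant, and $\Delta(q)=(q\otimes q)\Delta(1)$ by (K2). So these projections split $K$ into weak Kac algebras.

**From now on $K$ is $\lambda$-Markov, and $n=\lambda^{-1}$.** Then
$$\operatorname{Tr}_K=n\tau,\qquad \tau(ph)=\lambda\varepsilon(h).\tag{3}$$
The second identity holds because $\tau(hp)=\tau(\varepsilon_t(h)p)=\tau(\varepsilon_t(h)E_t(p))$. By (K5), it says that $\hat K$ is also $\lambda$-Markov.

## 4. Tensoring with the regular representation

Let $\pi$ be a unital $\ast$-representation of $K$ on a finite-dimensional Hilbert space $H$, faithful on $K_t$. Put
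$$A_\pi=\pi(K_s)'\subset B(H),\qquad h\triangleright a=\pi(h_1)\,a\,\pi(Sh_2).$$

**Lemma 2.** *This is an action on $A_\pi$, with $z\triangleright1=\pi(z)$ for $z\in K_t$, and*
$$\pi(h)a=(h_1\triangleright a)\pi(h_2)\qquad(a\in A_\pi).\tag{4}$$

*Proof.* The formula makes sense on all of $B(H)$, where $g\triangleright(h\triangleright a)=gh\triangleright a$. By (K2) and (M1), $a\mapsto1\triangleright a$ projects $B(H)$ onto $A_\pi$. So $A_\pi$ is a unital $K$-module.

For $a\in A_\pi$, (K1) gives
$$(h_1\triangleright a)\pi(h_2)=\pi(h_1)\,a\,\pi(\varepsilon_s(h_2))=\pi(h)a.$$
This is (4), and it implies
$$h\triangleright ab=(h_1\triangleright a)\pi(h_2)\,b\,\pi(Sh_3)=(h_1\triangleright a)(h_2\triangleright b).$$
Finally, $h\triangleright1=\pi(\varepsilon_t(h))$ and $(h\triangleright a)^*=\pi(Sh_2^*)a^*\pi(h_1^*)=S(h^*)\triangleright a^*$. ∎

Let $L$ be the left regular representation on $V=L^2(K,\tau)$. Define
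$$\pi^+=(\pi\otimes L)\Delta\quad\text{on}\quad H^+=P(H\otimes V),\qquad P=(\pi\otimes L)\Delta(1).$$
We write $\operatorname{Tr}$ for the operator trace and $\operatorname{tr}$ for its normalization.

**Lemma 3.** *We have $\dim H^+=n\dim H$. The map $j(a)=(a\otimes1)|_{H^+}$ is a unital, trace-preserving, equivariant $\ast$-embedding $A_\pi\to A_{\pi^+}$, and*
$$\operatorname{tr}\big(j(a)\pi^+(h)\big)=\operatorname{tr}\big(a\,\pi(E_th)\big).\tag{5}$$

*Proof.* By (K2), $P\in\pi(K_s)\otimes B(V)$. Also, on $H^+$ we have $\pi^+(y)=1\otimes L(y)$ for $y\in K_s$ and $\pi^+(z)=\pi(z)\otimes1$ for $z\in K_t$. So $j$ is a unital $\ast$-homomorphism into $A_{\pi^+}$, and $j\pi=\pi^+$ on $K_t$. By (3),
$$\operatorname{Tr}\big(j(a)\pi^+(h)\big)=\operatorname{Tr}\big(a\pi(h_1)\big)\operatorname{Tr}_K(h_2)=n\operatorname{Tr}\big(a\,\pi(E_th)\big).$$
Taking $a=1$ and $h=1$ gives the dimension, and (5) follows. Taking $h=1$ in (5) shows that $j$ preserves $\operatorname{tr}$. Hence $j$ is injective and $\pi^+$ is faithful on $K_t$.

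By (4),
$$\pi^+(h)j(a)=\pi(h_1)a\otimes L(h_2)=j(h_1\triangleright a)\pi^+(h_2).\tag{6}$$
Therefore
$$h\triangleright j(a)=j(h_1\triangleright a)\pi^+(\varepsilon_t(h_2))=j\big((h_1\triangleright a)(h_2\triangleright1)\big)=j(h\triangleright a).\qquad∎$$

Put $\pi_0=L$ and $\pi_{m+1}=\pi_m^+$. Write $H_m$ for the space of $\pi_m$ and $A_m=A_{\pi_m}$. We obtain equivariant, trace-preserving inclusions $A_0\subset A_1\subset\cdots$.

**Lemma 4 (freeness).** *The number $n$ is an integer, and there are $u_1,\dots,u_n\in K$ with*
$$E_t(u_i^*u_j)=\delta_{ij},\qquad h=\sum_iu_iE_t(u_i^*h)\quad(h\in K).\tag{7}$$

*Proof.* The number $n^m\dim K=\dim H_m$ is an integer for every $m$, so $n$ is an integer.

By Lemma 1 and (3), the right $K_t$-modules $L^2(K_t,\tau)^{\oplus n}$ and $L^2(K,\tau)$ have the same character $n\tau$. They are therefore unitarily equivalent. Let $u_i$ be the images of the standard generators. Then $K=\bigoplus_i u_iK_t$, and $\tau(z^*u_i^*u_j)=\delta_{ij}\tau(z^*)$ for all $z\in K_t$. This gives (7). ∎

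Applying $\ast$ and $S$, we see that $K$ is free of rank $n$ on either side over either Cartan subalgebra. In particular $n=\dim K/\dim K_s$. For any action on $A$ we get
$$A\rtimes K=\bigoplus_iAu_i^*,\qquad b=\sum_iE(bu_i)u_i^*\quad(b\in A\rtimes K),\tag{8}$$
and the $u_i^*$ form a free basis.

*Remark.* The converse statements of [N1] also follow. Suppose $K$ is any weak Kac algebra with $\operatorname{Tr}_K=n\tau$ on $K_t$, for instance one that is free of rank $n$ over $K_t$. Lemma 1 gives $\tau(z)=n\tau(\rho z)$ on $K_t$, so $\rho=1/n$. Evaluated on minimal projections, the hypothesis reads $\Lambda\Lambda^t\vec m=n\vec m$, where $\Lambda$ is the inclusion matrix of $K_t\subset K$ and $\vec m$ is the dimension vector of $K_t$.

## 5. The minimal action

Let $R$ be the von Neumann completion of $\bigcup_mA_m$ with respect to $\operatorname{tr}$. On every $A_m$, the map $a\mapsto h\triangleright a$ is bounded by $\sum\|h_1\|\,\|Sh_2\|$, both for the operator norm and for the trace norm $\|\cdot\|_2$. By Kaplansky's density theorem, these maps extend to a weakly continuous action on $R$. Put $M=R\rtimes K$.

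**Proposition 5.** $R'\cap M=K_s$.

*Proof.* One inclusion is in (2). Let $x\in R'\cap M$.

Let $F_m:R\to A_m$ be the trace-preserving conditional expectation. Since $A_m$ contains $K_t$ and is $K$-invariant, $ah\mapsto F_m(a)h$ is a well-defined $A_m$-bimodule map from $M$ onto $A_m\rtimes K\subset M$. So the image $x_m$ of $x$ commutes with $A_m$. We show that $x_m\in K_s$.

*Step 1: average at level $m+1$.* Write $D=A_{m+1}$ and $\pi=\pi_{m+1}$. For $a\in D$ and $h\in K$, equation (1) shows that the average $\sum_{w\in W_D}w\,ah\,w^*$ is represented by the tensor
$$\sum_w wa(h_1\triangleright w^*)\otimes h_2=\Big(\sum_w wa\pi(h_1)w^*\Big)\pi(Sh_2)\otimes h_3\ \in D\otimes K.$$
By (M1), the bracket lies in $D'=\pi(K_s)$. So this tensor is a sum of terms $\pi(yS(k_1))\otimes k_2$ with $y\in K_s$ and $k\in K$. By (K2),
$$yS(k_1)\otimes k_2=(S\otimes\mathrm{id})\Delta\big(kS(y)\big).$$
Now $x_{m+1}$ is a sum of elements $ah$ and equals its own average. It is therefore represented by a tensor in $D\otimes K$ of the form
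$$\pi(Sg_1)\otimes g_2,\qquad g\in K.$$

*Step 2: project to level $m$.* We obtain $x_m$ by applying $F_m$ to the first leg of this tensor. On $D$, the map $F_m$ agrees with the trace-preserving expectation of $B(H_{m+1})$ onto $A_m$. By (5), that expectation sends $\pi(k)$ to $E_t(k)$. Hence
$$x_m=E_t(Sg_1)\,g_2=\tau(g_1)\,S(g_2)g_3=\tau(g_1)\,\varepsilon_s(g_2)\in K_s.$$

Finally, write $x=\sum_ia_iu_i^*$ as in (8). The coefficients $F_m(a_i)$ of $x_m$ converge to $a_i$ in $\|\cdot\|_2$. Since $K_s$ is finite-dimensional, $x\in K_s$. ∎

An element $y\in R\cap K_s$ satisfies $y=E(y)=E_t(y)\in K_t$. Proposition 5 therefore gives
$$Z(R)=K_s\cap K_t,\qquad Z(M)=K_s\cap Z(K).\tag{9}$$

**Proof of Theorem A(1).** Since $K_t\subset R$, (2) gives $K_s\cap K_t\subset\hat K_t\cap Z(\hat K)$. The right side is the image of $\hat K_s\cap Z(\hat K)$ under the antipode. So biconnectedness implies $K_s\cap K_t=\mathbb C$, and we use only this condition.

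If $n=1$, then $K=K_s=K_t=\mathbb C$, and we take the trivial action on the hyperfinite II₁ factor. All of Theorem A is then obvious.

If $n>1$, then $\dim H_m\to\infty$, so the commutants $A_m$ of the fixed algebra $K_s$ have unbounded dimension. By (9), $R$ is a factor. Hence it is the hyperfinite II₁ factor, and the action is minimal by Proposition 5.

The formula $a\triangleleft h=S(h)\triangleright a$ defines a right action on $R^{\mathrm{op}}\cong R$. The map $h\otimes a\mapsto aS(h)$ is a $\ast$-anti-isomorphism $K\ltimes R^{\mathrm{op}}\to R\rtimes K$ carrying $K_t$ onto $K_s$. So the right action is minimal too. ∎

The condition $K_s\cap K_t=\mathbb C$ is also necessary: by (2), $K_s\cap K_t$ is central in any algebra on which $K$ acts.

## 6. Duality

**Proof of Theorem B.** Only the isomorphism remains. Put $B=A\rtimes K$ and $C=B\rtimes\hat K$. Let $e\in C$ be the projection $\tau\in\hat K$. It commutes with $A$ by (2).

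*The corner $eCe$ is $A$.* By (K3) for $\hat K$, we have $\phi e=(\phi\triangleright1)e$. Hence, for $b\in B$,
$$\phi be=(\phi_1\triangleright b)(\phi_2\triangleright1)e=(\phi\triangleright b)e.$$
Thus $Ce=Be$, $ebe=E(b)e$ and $eCe=Ae$.

Let $\hat E:C\to B$ be the analogue of $E$. Since $\hat K$ is $\lambda$-Markov, $\hat E(be)=\lambda b$. So $b\mapsto be$ is injective, and $a\mapsto ae$ is a $\ast$-isomorphism $A\to eCe$.

*The unit is a sum of $n$ copies of $e$.* In $C$, relation (1) reads $\phi h=h_1\,\phi(h_2\,\cdot)$, where $\phi(k\,\cdot)\in\hat K$ is the functional $g\mapsto\phi(kg)$. Using this, then (K1), then (3), we get
$$S(p_1)\,e\,p_2=S(p_1)p_2\,\tau(p_3\,\cdot)=1_1\,\tau(p1_2\,\cdot)=\lambda\,1_1\,\varepsilon(1_2\,\cdot)=\lambda.\tag{10}$$
The last equality is the same relation for the two units $\phi=\varepsilon$ and $h=1$.

Put $v_i=u_ie$ and $q=\sum_iv_iv_i^*$. By (7), $v_i^*v_j=\delta_{ij}e$ and $qhe=he$ for all $h\in K$. Multiplying (10) on the left by $q$ gives $q=1$. Therefore $c\mapsto(v_i^*cv_j)_{ij}$ is a $\ast$-isomorphism
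$$\Phi:C\longrightarrow M_n(eCe)\cong M_n(A).\qquad∎$$

We record three consequences of this proof. First, $C=\operatorname{span}BeB$. Second, $E$ is an $A$-bimodule map, because $ebe=E(b)e$; likewise $\hat E$ is a $B$-bimodule map. Third,
$$\Phi(b)_{ij}=E(u_i^*bu_j),\qquad\Phi(e)_{ij}=E(u_i^*)E(u_j).\tag{11}$$

## 7. The subfactor

We use these standard facts [J]. Let $N\subset B$ be II₁ factors of finite index, and let $J$ be the canonical conjugation of $L^2(B)$. The basic construction $\langle B,e_N\rangle=JN'J$ is the algebra of bounded right $N$-module maps of $L^2(B)$. Its trace-preserving expectation onto $B$ sends $e_N$ to $[B:N]^{-1}$. Also $B'\cap\langle B,e_N\rangle=J(N'\cap B)J$.

**Proof of Theorem A(2) and A(3).**

*$M$ is a hyperfinite II₁ factor.* Take $A=R$ in §6, so that $C\cong M_n(R)$ is a von Neumann algebra. The inclusion $R\subset C$ is normal by (1) and (11). The formula $ece=E(c)e$ extends $E$ to a normal positive map $C\to R$. By (8),
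$$M=\Big\{c\in C:\ c=\sum_iE(cu_i)u_i^*\Big\},$$
so $M$ is weakly closed. On $M$ the expectation $E$ is faithful, because $b\mapsto be$ is injective.

By (6), $ah\mapsto j(a)\pi_{m+1}(h)$ is a homomorphism $A_m\rtimes K\to B(H_{m+1})$. By (5), it pulls $\operatorname{tr}$ back to $\operatorname{tr}\circ E$. The finite-dimensional algebras $A_m\rtimes K$ have weakly dense union in $M$. So $\operatorname{tr}\circ E$ is a trace and $M$ is hyperfinite. By (9), $M$ is a factor.

*Index and tower.* Suppose $K$ acts on a II₁ factor $N$ so that

- $B=N\rtimes K$ is a II₁ factor,
- $E$ preserves the trace, and
- the action is minimal.

We have just shown this for $N=R$. By (7) and (8), $L^2(B)=\bigoplus_iu_iL^2(N)$ is an orthogonal sum of $n$ standard right $N$-modules. So $[B:N]=n$, and the basic construction is $M_n(N)$. In it, $b\in B$ and $e_N$ have exactly the matrices (11). Hence $C=B\rtimes\hat K$ is the basic construction, with Jones projection $e$.

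The dual action inherits the three properties. The algebra $C$ is a II₁ factor. The map $\hat E$ is the trace-preserving expectation, since both send $beb'$ to $\lambda bb'$. Finally, $B'\cap C=J(N'\cap B)J$ contains $\hat K_s$ and has dimension $\dim K_s=\dim\hat K_s$, so it equals $\hat K_s$.

By induction, $(M_k)$ is the Jones tower and $M_{k-1}'\cap M_k=K^{(k)}_s$. By (2), this algebra is also $K_t^{(k+1)}$.

*Higher relative commutants.* Let $l>k$. By (8), $M_l$ is a free left $M_{l-1}$-module with a basis in $K^{(l)}$. By (2), $K^{(l)}$ commutes with $M_{l-2}\supset M_{k-1}$. So an element of $M_l$ commutes with $M_{k-1}$ exactly when its coefficients do. That is,
$$M_{k-1}'\cap M_l=\operatorname{span}\,(M_{k-1}'\cap M_{l-1})\,K^{(l)}.$$
Induction on $l$ proves A(3).

*Depth.* Let $e_2\in M_2$ be the Jones projection of $M_0\subset M_1$. Apply the identity $C=\operatorname{span}BeB$ to the action of $\hat K$ on its invariant subalgebra $\hat K_t\subset M_0$. It gives
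$$R'\cap M_2=\hat K\rtimes K=\operatorname{span}\hat Ke_2\hat K=\operatorname{span}\,(R'\cap M_1)\,e_2\,(R'\cap M_1).$$
This is the depth 2 condition. ∎

The anti-isomorphism of §5 transfers all these conclusions to the right action.
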